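\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,algorithm}
\usepackage[noend]{algorithmic}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\meta}{\texttt{CapAndReroute}}
\newcommand{\ouralgo}{\texttt{ProbeAndPin}}

\title{Private Market Clearing with Polylogarithmic Supply\\ via Excess Rerouting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the private market clearing problem, $n$ agents hold private demands over $m$ goods of limited supply. The task is to publish differentially private prices at which no good is oversold and every good with a positive price is nearly sold out. Such prices yield jointly private algorithms for stable matching and for welfare maximization. For relative error $\alpha$, existing algorithms need school capacities of order $\sqrt m/(\alpha\eps)$ in the first problem, and supplies of order $\min\{1/\alpha^3,\sqrt m/\alpha\}/\eps$ in the second.

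We show that the right requirement for both problems is $1/(\alpha\eps)$, up to polylogarithmic factors. Our algorithm, \ouralgo{}, runs in polynomial time and satisfies pure $\eps$-differential privacy. In any substitutes market where an agent takes at most $\Delta$ goods, it clears every good to within $\tO(\Delta/\eps)$ units, which is optimal up to polylogarithmic factors. It builds on an idea from private partition selection: weight above a cap can be rerouted to other items without increasing sensitivity. We choose the caps so that the noisy rerouted weights carry out a binary search for all $m$ prices at once.
\end{abstract}

\section{Introduction}\label{sec:intro}

Centralized markets allocate scarce resources on the basis of sensitive data. A school district, for instance, collects rankings from families and test scores from students, and then announces an admission cutoff for each school. A single applicant can set off a chain of displacements that moves every one of these cutoffs. The announcement, and even the placements of the other students, can therefore leak that applicant's data.

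In this paper we study \emph{private market clearing}. A curator publishes a differentially private price (or cutoff) for each of $m$ goods, and each of $n$ agents takes the bundle it likes best at those prices. No good may be oversold, and a good with a positive price should have few unsold units. The resulting allocation is \emph{jointly} differentially private~\cite{KPRU14}: everything that the other agents receive reveals little about any one agent.

Hsu, Huang, Roth, Roughgarden and Wu~\cite{HHRRW14} introduced this approach for maximum-weight matching and for gross substitutes valuations. Kannan, Morgenstern, Roth and Wu~\cite{KMRW15} developed it for many-to-one stable matching. Neither problem can be solved privately when each good has a single unit, so the central question is how much supply privacy requires. To our knowledge, two gaps have remained since those papers. For stable matching with arbitrary preferences, the best algorithm needs capacities larger than $\sqrt m$, and it was unknown whether any polynomial dependence on $m$ is necessary. For welfare, the bounds that avoid such a dependence are cubic in the inverse error. We close both gaps up to polylogarithmic factors.

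\subsection{The Noisy Auction Approach}

The algorithms of~\cite{HHRRW14,KMRW15} simulate a classical process, either an ascending auction~\cite{KC82} or deferred acceptance~\cite{GS62}. They track the demand for each good with a private counter, and move a price whenever its counter is too far from the supply.

This approach publishes the whole trajectory of prices, so an agent pays in privacy each time it switches goods. In deferred acceptance a student can switch schools about $m$ times, which leads to the factor $\sqrt m$. In an auction, coarse price increments and early stopping limit the number of switches, at the cost of extra factors of $1/\alpha$. To do better, we let the switches happen in secret and publish only a few measurements of their outcome.

\subsection{Our Contributions}

Our main result gives additive error that is polylogarithmic in the size of the market, however large or small the supplies are. Throughout, $\tO$ hides factors polylogarithmic in $n$, $m$, the number of price levels and the inverse failure probability.

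\begin{theorem}[Market Clearing, Informal version of Theorems~\ref{thm:privacy}, \ref{thm:utility} and~\ref{thm:lower}]
For substitutes markets in which an agent takes at most $\Delta$ goods, \ouralgo{} is $\eps$-DP and runs in polynomial time. With high probability it oversells no good, and leaves $\tO(\Delta/\eps)$ unsold units of each good with a positive price. For $\eps$-DP prices this is optimal up to polylogarithmic factors.
\end{theorem}

\begin{theorem}[Applications, Informal version of Theorems~\ref{thm:stable} and~\ref{thm:welfare}]
The following can be computed in polynomial time under $\eps$-joint differential privacy.
\begin{itemize}
\item For arbitrary preferences and scores, a feasible school-dominant matching with no justified envy, in which every school that turns a student away has $\tO(1/\eps)$ empty seats.
\item For gross substitutes valuations over bundles of size at most $\Delta$, a feasible integral allocation whose welfare is essentially the optimum with $\tO(\Delta/\eps)$ fewer units of each good.
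\end{itemize}
\end{theorem}

Table~\ref{tab:results} expresses these guarantees as requirements on the supply.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
Problem & Reference & Privacy & Supply of each good\\
\midrule
Stable matching & \cite{KMRW15} & $(\eps,\delta)$ & $\tO(\sqrt m/(\alpha\eps))$\\
 & Theorem~\ref{thm:stable} & $\eps$ & $\tO(1/(\alpha\eps))$\\
 & Theorem~\ref{thm:lower} & $\eps$ & $\Omega(\log m/(\alpha\eps))$\\
\midrule
Maximum-weight matching & \cite{HHRRW14} & $\eps$ & $\tO(1/(\alpha^3\eps))$\\
 & \cite{HZ18} (fractional) & $(\eps,\delta)$ & $\tO(\sqrt m/(\alpha\eps))$\\
 & Theorem~\ref{thm:welfare} & $\eps$ & $\tO(1/(\alpha\eps))$\\
 & Proposition~\ref{prop:lower-welfare} & $\eps$ & $\Omega(1/(\alpha\eps))$\\
\bottomrule
\end{tabular}
\caption{Supply needed for an $\alpha$ fraction of empty seats, or for a welfare loss of $\alpha n$. In this table $\tO$ also hides logarithms of $1/\alpha$ and $1/\delta$.}
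\label{tab:results}
\end{table}

Our starting point is the work of Chen, Cohen-Addad, Epasto and Zadimoghaddam~\cite{CCEZ25} on partition selection. Their algorithm \texttt{MAD} caps the weight of each item, returns the excess to the users, and reroutes it to the users' other items. Monotonicity and conservation of the excess show that this does not increase sensitivity. Their two-round variant then uses the noisy weights of one round to configure the next.

We use both ideas. The weight of a good is its demand, and a good above its cap sheds agents by raising a \emph{hidden} price. Whereas \texttt{MAD} performs one discounted rerouting step, we reroute until no excess remains. The hidden prices are very sensitive and are never released. The final weights, however, have $\ell_1$ sensitivity at most $2\Delta$, no matter how often the agents switch.

The new difficulty is to extract prices from weights. We let each cap depend on the good's own hidden price. A small step in the cap, which we call a \emph{probe}, makes the noisy weight reveal on which side of the step the price lies. All goods can thus take one step of binary search with a single measurement. These searches interfere, since probing one good reroutes agents to others. We therefore also place a large step at each end of a good's search interval. A price can leave its interval only if the good absorbs a large amount of rerouted weight. By conservation, probing $k$ goods can push out at most $k/2$ prices, so $O(\log m)$ repetitions determine all of them.

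\subsection{Related Work}

Joint differential privacy was defined in~\cite{KPRU14}, and obtaining it from private prices is the billboard method of~\cite{HHRRW14}. That paper also proves a supply lower bound of $\Omega(1/\sqrt\alpha)$. The factor $\sqrt m$ in~\cite{KMRW15} improves when preference lists are short; we place no restriction on the lists. General packing problems are treated in~\cite{HHRW16,HZ18}. There an agent may consume all $m$ resources, and a polynomial dependence on $m$ is necessary~\cite{HZ18}. Dinitz, Li, Liu and Zhou~\cite{DLLZ25} study private implicit matchings in graphs with constant-factor approximations. The Reorder-Slice-Compute method~\cite{CLNSS23} also avoids composition over many thresholds, when groups of records are removed one after another. In our setting the displacements can form cycles.

Several of our ingredients are classical. The substitutes condition and the law of aggregate demand come from~\cite{KC82,HM05}, and cutoff descriptions of stable matchings are developed in~\cite{AL16}. Lemma~\ref{lem:conservation} is a standard comparison argument, in the spirit of the Crandall--Tartar theorem that monotone, mass-preserving maps are $\ell_1$ nonexpansive~\cite{CT80}. Repeatedly repairing a shrinking set of bad coordinates has been used in private query release~\cite{GKM21}. Our contribution is the simultaneous search through price-dependent caps, and its analysis.

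\section{Preliminaries}\label{sec:prelim}

Inequalities between vectors are coordinatewise. We write $w(A)=\sum_{j\in A}w_j$ and $x_+=\max\{x,0\}$.

\begin{definition}[Substitutes Market]\label{def:market}
There are $n$ agents, $m$ goods with public supplies $s_j\in\{0,\dots,n\}$, and public integers $K,\Delta\ge1$. The data of agent $i$ is a demand function $d_i:\{0,\dots,K\}^m\to\{0,1\}^m$ such that, for all vectors of price levels $p\le p'$,
\begin{itemize}
\item[(M1)] if $p_j=p'_j$, then $d_{ij}(p)\le d_{ij}(p')$ \quad(substitutes);
\item[(M2)] $\|d_i(p')\|_1\le\|d_i(p)\|_1\le\Delta$ \quad(law of aggregate demand);
\item[(M3)] if $p_j=K$, then $d_{ij}(p)=0$.
\end{itemize}
\end{definition}

Many agents may be identical, so prices must also break ties. Let $J=nK$. A \emph{posted price} is an integer $t_j\in\{0,\dots,J\}$, and agent $i$ faces the level
\[
p^i_j(t)=\left\lfloor\frac{t_j+i-1}{n}\right\rfloor .
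\]
The levels of two agents differ by at most one. Increasing $t_j$ by one changes the level of exactly one agent. Agent $i$ receives $d_i(p^i(t))$, and the vector of \emph{loads} is $L(t)=\sum_i d_i(p^i(t))$.

\begin{definition}[Clearing Prices]
Posted prices $t$ are \emph{$E$-clearing} if $L_j(t)\le s_j$ for every good $j$, and $L_j(t)\ge s_j-E$ whenever $t_j>0$.
\end{definition}

\begin{definition}[Differential Privacy \cite{DMNS06,KPRU14}]
Two markets are \emph{neighboring} if they differ in the data of one agent. An algorithm $\mathcal M$ is $(\eps,\delta)$-DP if
\[
\Pr(\mathcal M(D)\in\mathcal O)\le e^\eps\Pr(\mathcal M(D')\in\mathcal O)+\delta
\]
for all neighboring $D,D'$ and all events $\mathcal O$. An algorithm that outputs an allocation is \emph{jointly} DP if this holds for the allocations of all agents other than the one whose data differs. We omit $\delta$ when it is zero.
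\end{definition}

An agent's bundle depends only on its own data and the posted prices. Hence $\eps$-DP prices give an $\eps$-jointly DP allocation~\cite{HHRRW14}.

\begin{proposition}[Laplace Mechanism \cite{DMNS06}]\label{prop:laplace}
Suppose $R$ vector-valued queries are chosen adaptively, each with $\ell_1$ sensitivity at most $\Gamma$. Answering them with independent Laplace noise of scale $R\Gamma/\eps$ in every coordinate is $\eps$-DP.
\end{proposition}

\section{Cap and Reroute Meta-Algorithm}\label{sec:meta}

To avoid special cases at the lowest and highest prices, we let hidden prices range over all integers. For $t\in\Z^m$, let $\bar t$ be $t$ with each coordinate clipped to $[0,J]$. The \emph{weight} of good $j$ is
\[
W_j(t)=L_j(\bar t)+\bar t_j-t_j .
\]
Informally, a negative price counts the unsold units of a free good.

\begin{lemma}[Properties of the weights]\label{lem:weights}
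For all $t,t'\in\Z^m$ and all goods $j$:
\begin{itemize}
\item[(W1)] If $t\le t'$ and $t_j=t'_j$, then $W_j(t)\le W_j(t')$.
\item[(W2)] If $t\le t'$, then $W(t')([m])\le W(t)([m])$.
\item[(W3)] $W_j(t+e_j)\ge W_j(t)-1$ and $\|W(t+e_j)-W(t)\|_1\le2$.
\item[(W4)] If $|W_j(t)|\le n$, then $-n\le t_j\le J+n$.
\end{itemize}
\end{lemma}
\begin{proof}
(W1) follows from (M1). (W2) follows from (M2), because $\bar t_j-t_j$ is nonincreasing in $t_j$.

For (W3), if $0\le t_j<J$ then only one agent's level changes, so $W_j$ falls by at most one. Otherwise $\bar t$ is unchanged and $W_j$ falls by exactly one. By (W1) no other weight falls, and by (W2) the other weights rise by at most one in total.

For (W4), $t_j<-n$ gives $W_j(t)>n$. If $t_j>J+n$, then (M3) gives $W_j(t)=J-t_j<-n$.
\end{proof}

\begin{definition}[Caps and Balance]
A \emph{cap system} $c$ consists of a nondecreasing function $c_j:\Z\to\{-n,\dots,n\}$ for each good. A vector $t\in\Z^m$ is \emph{balanced} for $c$ if
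\[
c_j(t_j-1)\le W_j(t)\le c_j(t_j)\qquad\text{for all }j.
\]
\end{definition}

Where a cap is flat, balance fixes the weight and lets the price move. At a step of the cap, the price stays fixed while the weight moves within the step.

\begin{algorithm}[ht]
\caption{\meta$(c,\lambda)$\newline
\textbf{Input:} Cap system $c$, noise scale $\lambda$, access to the market\newline
\textbf{Output:} Noisy weight vector in $\Z^m$}
\label{alg:meta}
\begin{algorithmic}[1]
\STATE $t\gets(-n,\dots,-n)$
\WHILE{$W_j(t)>c_j(t_j)$ for some $j$}
\STATE $t_j\gets t_j+1$ for the smallest such $j$ \hfill$\rhd$ Reroute excess weight.
\ENDWHILE
\STATE Draw independent $Z_1,\dots,Z_m\sim\mathrm{Lap}(\lambda)$ and round each to the nearest integer.
\STATE \textbf{return} $W(t)+Z$ \hfill$\rhd$ The prices $t$ stay hidden.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:exists}
The loop of Algorithm~\ref{alg:meta} stops at a balanced vector after at most $m(J+2n)$ steps.
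\end{lemma}
\begin{proof}
If $t_j=J+n$, then $W_j(t)=-n\le c_j(t_j)$, so $t_j$ is not raised again. This bounds the number of steps. The upper inequality of balance holds when the loop stops.

We claim that the lower inequality holds throughout. Initially $W_j(t)\ge n$. When $t_j$ is raised from $x$ to $x+1$, the weight of $j$ is at least $c_j(x)+1$ before the step, so by (W3) it is at least $c_j(x)$ after it. By (W1) no other weight decreases.
\end{proof}

The following theorem, proved in Section~\ref{sec:privacy}, lets us choose caps freely on the basis of earlier noisy weights.

\begin{theorem}\label{thm:meta}
An algorithm is $\eps$-DP if it accesses the market only through $R$ calls to \meta{}, with adaptively chosen cap systems and $\lambda=2\Delta R/\eps$.
\end{theorem}

\section{Adaptive Price Search Algorithm}\label{sec:algo}

Fix $\eps\in(0,1]$ and a failure probability $\beta\in(0,1/2]$. The algorithm has $H$ epochs of $b+1$ rounds each. Its parameters are
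\begin{equation}\label{eq:params}
\begin{gathered}
b=\lceil\log_2(J+2n)\rceil,\qquad H=\lfloor\log_2m\rfloor+1,\qquad R=H(b+1),\qquad\lambda=2\Delta R/\eps,\\
\sigma=\lceil\lambda\ln(mR/\beta)\rceil,\qquad T=27b\sigma,\qquad E=2HT .
\end{gathered}
\end{equation}
Here $\sigma$ bounds the noise, and $T$ bounds how far a weight can move from its reference value during an epoch.

The public state of good $j$ consists of its latest noisy weight $y_j$, a reference weight $r_j$ fixed at the start of the epoch, and a search interval $[a_j,z_j]$ with midpoint $g_j=(a_j+z_j)/2$. Let $\clip_j$ denote clipping to $[r_j-T,r_j+T]$. The state determines the cap
\begin{equation}\label{eq:caps}
c_j(x)=
\begin{cases}
r_j-T & \text{if }x<a_j,\\
\clip_j(y_j-\sigma-1) & \text{if }a_j\le x<g_j,\\
\clip_j(y_j+\sigma+1) & \text{if }g_j\le x<z_j,\\
r_j+T & \text{if }x\ge z_j.
\end{cases}
\end{equation}
The step at $g_j$ is the probe, and the steps at $a_j$ and $z_j$ hold the price inside its interval. When $a_j=z_j$ the two middle cases are empty, and the cap has a single step of height $2T$.

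\begin{algorithm}[ht]
\caption{\ouralgo$(s,\eps,\beta)$\newline
\textbf{Input:} Supplies $s$, parameters as in \eqref{eq:params}, access to the market\newline
\textbf{Output:} Posted prices in $\{0,\dots,J\}^m$}
\label{alg:main}
\begin{algorithmic}[1]
\STATE \textbf{if} $E\ge n$ \textbf{then return} $(J,\dots,J)$
\STATE $y_j\gets s_j-HT$ for all $j$, and $F\gets\emptyset$ \hfill$\rhd$ $F$ is the set of pinned goods.
\FOR{$h=1,\dots,H$}
\STATE $r\gets y$
\STATE $[a_j,z_j]\gets[-n,\,-n+2^b]$ for $j\notin F$ \hfill$\rhd$ Pinned goods keep $a_j=z_j$.
\FOR{$\ell=1,\dots,b$}
\STATE $y'\gets\meta(c,\lambda)$ with the caps \eqref{eq:caps}, then $y'_j\gets\clip_j(y'_j)$ for all $j$
\STATE For all $j$: \textbf{if} $y'_j\ge y_j$ \textbf{then} $a_j\gets g_j$ \textbf{else} $z_j\gets g_j$ \hfill$\rhd$ Halve the intervals.
\STATE $y\gets y'$
\ENDFOR
\STATE $z\gets a$ \hfill$\rhd$ Pinning round.
\STATE $y\gets\meta(c,\lambda)$ with the caps \eqref{eq:caps}, then $y_j\gets\clip_j(y_j)$ for all $j$
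\STATE $F\gets\{j:|y_j-r_j|<T-\sigma\}$ \hfill$\rhd$ Goods whose hidden price is certified.
\ENDFOR
\STATE \textbf{return} $\bar a$
\end{algorithmic}
\end{algorithm}

The full procedure is Algorithm~\ref{alg:main}. In the $b$ \emph{search rounds} of an epoch, the interval of each unpinned good shrinks from length $2^b$ to length one. The intervals of pinned goods remain single points. All midpoints used are therefore integers. The \emph{pinning round} then tries the left endpoint of each interval. A good may be pinned in one epoch and become unpinned later, but we will show that the number of unpinned goods halves in every epoch.

\section{Privacy Analysis}\label{sec:privacy}

\subsection{Meta-Algorithm}

The proof uses a conservation property of the weights, Lemma~\ref{lem:conservation}, which we prove at the end of this section.

\begin{lemma}[$\ell_1$ sensitivity]\label{lem:sensitivity}
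Let $W$ and $W'$ be the weight functions of neighboring markets. Let $t$ and $t'$ be balanced in these respective markets for the same cap system $c$. Then $\|W'(t')-W(t)\|_1\le2\Delta$.
\end{lemma}
\begin{proof}
Write $w=W(t)$ and $w'=W'(t')$. If $t'_j>t_j$, then
\[
w'_j\ge c_j(t'_j-1)\ge c_j(t_j)\ge w_j .
\]
Symmetrically, $t'_j<t_j$ implies $w'_j\le w_j$. Let $A=\{j:t'_j>t_j\text{ or }w'_j>w_j\}$. On $A$ we have $t'\ge t$ and $w'\ge w$, and outside $A$ we have $t'\le t$ and $w'\le w$.

At any fixed prices, the agent whose data differs contributes between $0$ and $\Delta$ to the total weight of $A$. Hence
\[
\sum_j(w'_j-w_j)_+=W'(t')(A)-W(t)(A)\le\Delta+W(t')(A)-W(t)(A)\le\Delta,
\]
where the last step is Lemma~\ref{lem:conservation}. Exchanging the two markets gives $\sum_j(w_j-w'_j)_+\le\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:meta}]
Given the earlier answers, the cap system of a call is fixed. By Lemmas~\ref{lem:exists} and~\ref{lem:sensitivity}, the vector $W(t)$ computed in that call has $\ell_1$ sensitivity at most $2\Delta$. Since $W(t)$ is integral, rounding the noise is the same as rounding the noisy answer, which is post-processing. Proposition~\ref{prop:laplace} completes the proof.
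\end{proof}

\subsection{Adaptive Algorithm}

\begin{theorem}[Privacy of \ouralgo{}]\label{thm:privacy}
Algorithm~\ref{alg:main} is $\eps$-DP.
\end{theorem}
\begin{proof}
If $E\ge n$ the output is constant. Otherwise the algorithm makes $R$ calls, and it suffices to check that \eqref{eq:caps} always defines a cap system. The caps are integral and nondecreasing by construction. Because of clipping, $r_j$ changes by at most $T$ between consecutive epochs, whatever the noise. It starts at $s_j-HT$, so in every epoch
\begin{equation}\label{eq:range}
[r_j-T,\,r_j+T]\subseteq[s_j-E,\,s_j]\subseteq[-n,n].
\end{equation}
Thus Theorem~\ref{thm:meta} applies.
\end{proof}

\subsection{Technical Lemma}

\begin{lemma}[Conservation]\label{lem:conservation}
Fix a market, vectors $t,t'\in\Z^m$ and a set $A\subseteq[m]$. If $t'_j\ge t_j$ for $j\in A$ and $t'_j\le t_j$ for $j\notin A$, then $W(t')(A)\le W(t)(A)$.
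\end{lemma}
\begin{proof}
Let $u$ be the coordinatewise maximum of $t$ and $t'$. It agrees with $t'$ on $A$ and with $t$ on $B=[m]\setminus A$. By (W1), $W(t')(A)\le W(u)(A)$ and $W(t)(B)\le W(u)(B)$. Combining these with (W2),
\[
W(t')(A)\le W(u)([m])-W(u)(B)\le W(t)([m])-W(t)(B)=W(t)(A).\qedhere
\]
\end{proof}

\section{Utility Analysis}\label{sec:utility}

\begin{theorem}[Utility of \ouralgo{}]\label{thm:utility}
For every substitutes market, with probability at least $1-\beta$, Algorithm~\ref{alg:main} outputs $E$-clearing prices, where
\[
E=O\!\left(\frac{\Delta}{\eps}\,\log^2(2m)\,\log^2(2nK)\,\log\frac{m\log(4nK)}{\beta}\right).
\]
Its running time and number of demand queries are polynomial in $n$, $m$ and $K$.
\end{theorem}

The remainder of this section proves the theorem. If $E\ge n$, then $(J,\dots,J)$ has zero loads and is $E$-clearing, so assume $E<n$. The algorithm draws $mR$ Laplace variables, each exceeding $\sigma$ in absolute value with probability at most $\beta/(mR)$. We condition on the event that none does. As $\sigma$ is an integer, the rounded noise is also at most $\sigma$ in absolute value. Balanced weights lie in $[r_j-T,r_j+T]$, so clipping does not increase the error.

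\subsection{Changing the Caps}

We first show that a small change in the caps reroutes little weight in total, even if it moves the prices a long way. The \emph{violation} of a vector $t$ at good $j$, for a cap system $c$, is the distance $v_j$ from $W_j(t)$ to the interval $[c_j(t_j-1),c_j(t_j)]$.

\begin{lemma}[Total rerouted weight]\label{lem:perturb}
Let $t\in\Z^m$ have violations $v_1,\dots,v_m$ for $c$, and let $t'$ be balanced for $c$ in the same market. Then $\|W(t')-W(t)\|_1\le2\sum_jv_j$.
\end{lemma}
\begin{proof}
Let $D=W(t')-W(t)$. If $t'_j>t_j$, then
\[
W_j(t')\ge c_j(t'_j-1)\ge c_j(t_j)\ge W_j(t)-v_j,
\]
so $D_j\ge-v_j$. In the same way, $t'_j<t_j$ implies $D_j\le v_j$.

Let $A=\{j:t'_j>t_j\}\cup\{j:t'_j=t_j,\ D_j>0\}$. For $j\in A$ we have $(D_j)_+\le D_j+v_j$, and for $j\notin A$ we have $(D_j)_+\le v_j$. Lemma~\ref{lem:conservation} gives $D(A)\le0$. Summing yields $\sum_j(D_j)_+\le\sum_jv_j$.

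For the negative parts, take $A'=\{j:t'_j<t_j\}\cup\{j:t'_j=t_j,\ D_j<0\}$. Lemma~\ref{lem:conservation} with $t$ and $t'$ exchanged gives $-D(A')\le0$, and the same summation yields $\sum_j(-D_j)_+\le\sum_jv_j$.
\end{proof}

\subsection{One Epoch}

A hidden price can leave its search interval. The next definition records that this happens only when the weight is at one end of its allowed range.

\begin{definition}[Witness]
A vector $t\in\Z^m$ with weights $w=W(t)$ is a \emph{witness} for the state $(r,y,a,z)$ if, for every $j$,
\begin{itemize}
\item[(I1)] $|y_j-w_j|\le\sigma$ and $|w_j-r_j|\le T$;
\item[(I2)] if $t_j<a_j$, then $w_j=r_j-T$;
\item[(I3)] if $t_j>z_j$, then $w_j=r_j+T$.
\end{itemize}
\end{definition}

In the next two lemmas, $k$ is the number of goods that are unpinned at the start of the epoch. Only these goods can have $a_j<z_j$.

\begin{lemma}[Search round]\label{lem:search}
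Let $t$ be a witness before a search round, and let $t'$ be the balanced vector computed in that round. Then $t'$ is a witness after the round, and $\|W(t')-W(t)\|_1\le6\sigma k$.
\end{lemma}
\begin{proof}
Write $w=W(t)$ and $w'=W(t')$. The symbols $a,z,g,y,c$ refer to the state before the round.

We first bound the violations of $t$. If $t_j<a_j$, then both $c_j(t_j-1)$ and $c_j(t_j)$ equal $r_j-T=w_j$. If $t_j>z_j$, both equal $r_j+T=w_j$. If $t_j=a_j=z_j$, they equal $r_j-T$ and $r_j+T$. In these three cases $v_j=0$.

In the remaining case, $a_j\le t_j\le z_j$ and $a_j<z_j$. Then at least one of $t_j-1$ and $t_j$ lies in $[a_j,z_j-1]$, where the cap equals $\clip_j(y_j\pm(\sigma+1))$. By (I1) this value is within $2\sigma+1\le3\sigma$ of $w_j$. So $\sum_jv_j\le3\sigma k$, and Lemma~\ref{lem:perturb} gives the bound on $\|w'-w\|_1$.

We now check that $t'$ is a witness. (I1) holds by balance and the bound on the noise. Balance also gives (I2) and (I3) for the old endpoints $a_j$ and $z_j$. It remains to consider the endpoint that moves when $a_j<z_j$. Note that then $a_j<g_j<z_j$, and that $y_j\in[r_j-T,r_j+T]$.

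\paragraph{Case 1:} $y'_j\ge y_j$, so the left endpoint becomes $g_j$. Suppose $t'_j<g_j$. Then
\[
w'_j\le c_j(g_j-1)=\max\{r_j-T,\ y_j-\sigma-1\}.
\]
On the other hand, $w'_j\ge y'_j-\sigma>y_j-\sigma-1$. Hence $w'_j=r_j-T$, which is (I2).

\paragraph{Case 2:} $y'_j<y_j$, so the right endpoint becomes $g_j$. Suppose $t'_j>g_j$. Then
\[
w'_j\ge c_j(g_j)=\min\{r_j+T,\ y_j+\sigma+1\}.
\]
On the other hand, $w'_j\le y'_j+\sigma<y_j+\sigma+1$. Hence $w'_j=r_j+T$, which is (I3).
\end{proof}

\begin{lemma}[Pinning round]\label{lem:pin}
Let $t$ be a witness after the last search round, and let $t'$ be the balanced vector computed in the pinning round. Then $\|W(t')-W(t)\|_1\le6k$.
\end{lemma}
\begin{proof}
Let $z$ denote the right endpoints before the assignment $z\gets a$, so that $z_j\in\{a_j,a_j+1\}$. Define $\hat t$ by setting $\hat t_j=a_j$ if $t_j=z_j=a_j+1$, and $\hat t_j=t_j$ otherwise. At most $k$ coordinates change, each by one. By (W3), $\|W(\hat t)-W(t)\|_1\le2k$.

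For the caps of the pinning round, we claim that $W_j(t)\in[c_j(\hat t_j-1),c_j(\hat t_j)]$ for every $j$. If $\hat t_j=a_j$, this is (I1). If $\hat t_j<a_j$, it is (I2). If $\hat t_j>a_j$, then $t_j>z_j$, and it is (I3). The violations of $\hat t$ therefore sum to at most $\|W(\hat t)-W(t)\|_1\le2k$. Lemma~\ref{lem:perturb} gives $\|W(t')-W(\hat t)\|_1\le4k$, and the triangle inequality finishes the proof.
\end{proof}

Between epochs, we say that $t$ \emph{agrees} with the state if $|W_j(t)-y_j|\le\sigma$ and $W_j(t)\in[s_j-E,s_j]$ for all $j$, and $t_j=a_j$ for all $j\in F$.

\begin{lemma}[Halving]\label{lem:halving}
Suppose an epoch starts with $k$ unpinned goods and some vector agrees with the state. Then it ends with at most $k/2$ unpinned goods, and some vector agrees with the new state.
\end{lemma}
\begin{proof}
Let $t^0$ agree with the state at the start, and let $w^0=W(t^0)$. After the assignment $r\gets y$ we have $|w^0_j-r_j|\le\sigma$. Every $t^0_j$ lies in its interval: for pinned goods by agreement, and for the others by (W4) and the choice of $b$. So $t^0$ is a witness.

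Let $t^1$ be the balanced vector of the pinning round, and let $w^1=W(t^1)$. Applying Lemma~\ref{lem:search} $b$ times and then Lemma~\ref{lem:pin},
\begin{equation}\label{eq:movement}
\|w^1-w^0\|_1\le6b\sigma k+6k\le12b\sigma k .
\end{equation}

Now let $y$ and $F$ denote the values at the end of the epoch. We have $|w^1_j-y_j|\le\sigma$, and $w^1_j\in[s_j-E,s_j]$ by \eqref{eq:range}. If $j\in F$, then $|w^1_j-r_j|<T$. In the pinning round, balance forces $|w^1_j-r_j|=T$ whenever $t^1_j\ne a_j$. Hence $t^1_j=a_j$, and $t^1$ agrees with the new state.

If $j\notin F$, then $|w^1_j-r_j|\ge T-2\sigma$, so
\[
|w^1_j-w^0_j|\ge T-3\sigma\ge24b\sigma .
\]
By \eqref{eq:movement} there are at most $k/2$ such goods. This count includes goods that were pinned before the epoch.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:utility}]
By Lemma~\ref{lem:exists}, some vector is balanced for the constant caps $c_j\equiv s_j-HT$. Its weights equal the initial $y$, so it agrees with the initial state. This vector is used only in the analysis.

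By Lemma~\ref{lem:halving}, at most $m/2^H<1$ goods are unpinned after $H$ epochs. The vector that agrees with the final state is therefore the public vector $a$ itself, and
\[
s_j-E\le W_j(a)=L_j(\bar a)+\bar a_j-a_j\le s_j\qquad\text{for all }j.
\]
If $a_j\le J$, then $\bar a_j\ge a_j$ and so $L_j(\bar a)\le s_j$. If $a_j>J$, then $L_j(\bar a)=0\le s_j$. If $\bar a_j>0$, then $\bar a_j\le a_j$ and so $L_j(\bar a)\ge s_j-E$. Thus $\bar a$ is $E$-clearing.

Finally, $E=54Hb\sigma=O(\Delta H^2b^2\log(mb/\beta)/\eps)$. The algorithm makes $R$ calls to \meta{}, each with at most $mn(K+2)$ steps.
\end{proof}

\section{Applications}\label{sec:apps}

\subsection{Stable Matching}

There are $n$ students and $m$ schools with capacities $1\le s_j\le n$. The data of student $i$ consists of a strictly ordered list of acceptable schools and a score $\theta_{ij}\in\{0,\dots,K-1\}$ at each school. Both are private. Schools rank students by decreasing score, with ties going to the smaller index.

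A matching $\mu$ assigns each student to an acceptable school or to none, and $\mu(j)$ is the set of students at school $j$. A student \emph{desires} $j$ if she strictly prefers it to her assignment. She has \emph{justified envy} if she desires $j$ and outranks a student in $\mu(j)$. We call $\mu$ \emph{$E$-stable} if it respects the capacities, has no justified envy, and fills at least $s_j-E$ seats at each school $j$ that some student desires. Ordinary stability is the case $E=0$. When $E\le\alpha\min_js_j$, an $E$-stable matching is $\alpha$-approximately stable in the sense of~\cite{KMRW15}.

That paper also asks that schools do at least as well as in the school-optimal stable matching. Call $\mu$ \emph{school-dominant} if, for every stable matching $\nu$ and every school $j$, each student in $\mu(j)$ outranks each student in $\nu(j)\setminus\mu(j)$.

\begin{theorem}[Private stable matching]\label{thm:stable}
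Let $E$ be as in Theorem~\ref{thm:utility} with $\Delta=1$. There is an $\eps$-jointly DP algorithm, running in time $\mathrm{poly}(n,m,\log K)$, whose output is $(E+1)$-stable and school-dominant with probability at least $1-\beta$. A student with utilities in $[0,1]$ gains at most $e^\eps-1$ in expectation by misreporting her list.
\end{theorem}

School-dominance follows from a counting argument of a standard kind.

\begin{lemma}\label{lem:dominant}
If $\mu$ has no justified envy and $|\mu(j)|<s_j$ for all $j$, then $\mu$ is school-dominant.
\end{lemma}
\begin{proof}
Let $\nu$ be stable, and let $S$ be the set of students who strictly prefer $\mu$ to $\nu$. All of them are matched in $\mu$. Consider a school $j$ with a student $i\in S\cap\mu(j)$. Since $i$ desires $j$ in $\nu$, the set $\nu(j)$ consists of $s_j$ students who outrank $i$. None of them has justified envy in $\mu$, so $\nu(j)\setminus\mu(j)\subseteq S$. As $|\nu(j)|>|\mu(j)|$,
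\[
|S\cap\nu(j)|\ge|\nu(j)\setminus\mu(j)|>|\mu(j)\setminus\nu(j)|\ge|S\cap\mu(j)|.
\]
If $S$ were nonempty, summing over these schools would give $|S|>|S|$. So $S$ is empty. Hence, for any $j$, every student in $\nu(j)\setminus\mu(j)$ desires $j$ in $\mu$, and must rank below all of $\mu(j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Let $d_i(p)$ be the favorite acceptable school $j$ of student $i$ with $p_j\le\theta_{ij}$, or nothing if there is no such school. Raising other schools' levels does not remove her favorite, which gives (M1). Raising levels never creates an option, which gives (M2) with $\Delta=1$. (M3) holds since $\theta_{ij}<K$.

Run \ouralgo{} with supplies $s_j-1$ to obtain $t$, and give each student her demand. Joint privacy follows from Theorem~\ref{thm:privacy}. Student $i$ is eligible at $j$ exactly when $t_j\le n\theta_{ij}+n-i$. The right side orders students as school $j$ does, so there is no justified envy. If a student desires $j$, she is ineligible there, so $t_j>0$. Theorem~\ref{thm:utility} now gives $(E+1)$-stability and $|\mu(j)|<s_j$, and Lemma~\ref{lem:dominant} gives school-dominance.

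For fixed $t$, a truthful student receives her best eligible option, of utility $u(t)\in[0,1]$, and a misreport gives her at most $u(t)$. By privacy, misreporting multiplies the expectation of $u(t)$ by at most $e^\eps$.

For the running time, note that as $t_j$ ranges over $[0,J]$, eligibility at $j$ changes at only $n$ points, and the cap \eqref{eq:caps} changes at no more than three. Algorithm~\ref{alg:meta} can jump directly to the next such point, so each call needs $O(mn)$ steps.
\end{proof}

\subsection{Welfare Maximization}

Agent $i$ now has a valuation $v_i:2^{[m]}\to[0,1]$ with $v_i(\emptyset)=0$, and utility $v_i(S)-\pi(S)$ at money prices $\pi$. We assume that $v_i(S)$ is the maximum of $v_i(S')$ over $S'\subseteq S$ with $|S'|\le\Delta$. We also assume \emph{gross substitutes}: if $S$ is optimal at $\pi$ and $\pi'\ge\pi$, then some bundle optimal at $\pi'$ contains all goods of $S$ whose price did not change. The case $\Delta=1$ is maximum-weight matching. Let $\OPT(q)$ be the largest total value of an allocation that uses at most $q_j$ units of each good $j$.

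\begin{proposition}[Law of Aggregate Demand \cite{HM05}]\label{prop:lad}
If a gross substitutes valuation has unique optimal bundles $S$ and $S'$ at prices $\pi\le\pi'$, respectively, then $|S'|\le|S|$.
\end{proposition}

\begin{theorem}[Private welfare maximization]\label{thm:welfare}
Let $\gamma\in(0,1)$ and $K=\lceil n\Delta/\gamma\rceil$, and let $E$ be as in Theorem~\ref{thm:utility}. There is an $\eps$-jointly DP algorithm, using $\mathrm{poly}(n,m,1/\gamma)$ time and demand queries, that with probability at least $1-\beta$ outputs a feasible allocation of welfare at least
\[
\OPT\big((s-E)_+\big)-\gamma .
\]
If $s_j\ge E/\alpha$ for all $j$, where $\alpha\in(0,1)$, the welfare is also at least $(1-\alpha)\OPT(s)-\gamma$.
\end{theorem}
\begin{proof}
Let $d_i(p)$ be the optimal bundle at money prices $p/K$, with ties broken toward the smallest value of $\sum_{j\in S}2^j$. For sufficiently small $\eta>0$, this is the unique optimal bundle at the prices $p_j/K+\eta2^j$, simultaneously for all of the finitely many $p$. So (M1) follows from gross substitutes, and the first inequality of (M2) from Proposition~\ref{prop:lad}. The perturbed prices are positive, so the bundle has at most $\Delta$ goods. At level $K$ the perturbed price exceeds one, which gives (M3).

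Run \ouralgo{} to obtain $t$, and give each agent its demand $X_i$. Suppose $t$ is $E$-clearing, so that the allocation is feasible. Let $\pi_j=\lfloor t_j/n\rfloor/K$ and $U_i=\max_S\{v_i(S)-\pi(S)\}\ge0$. Every allocation within supplies $q$ has welfare at most $\sum_iU_i+\sum_j\pi_jq_j$, that is,
\begin{equation}\label{eq:duality}
\OPT(q)\le\sum_iU_i+\sum_j\pi_jq_j .
\end{equation}
Agent $i$ faces a price in $[\pi_j,\pi_j+1/K]$ for good $j$, and $U_i$ is attained by a bundle of size at most $\Delta$. Hence $v_i(X_i)-\pi(X_i)\ge U_i-\Delta/K$. Since $\pi_j>0$ implies $t_j>0$, summing gives
\[
\sum_iv_i(X_i)\ge\sum_iU_i+\sum_j\pi_jL_j(t)-\gamma\ge\sum_iU_i+\sum_j\pi_j(s_j-E)_+-\gamma .
\]
The first claim follows from \eqref{eq:duality} with $q=(s-E)_+$. The second follows from \eqref{eq:duality} with $q=s$, because $U_i\ge0$ and $s_j-E\ge(1-\alpha)s_j$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

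Standard packing arguments show that our bounds are tight up to polylogarithmic factors.

\begin{theorem}\label{thm:lower}
Let $0\le E<s$ and $1\le\Delta\le m$ be integers. Consider markets with all supplies equal to $s$, with $K=2$, and with $n=ms+E+1$ agents. If an $(\eps,\delta)$-DP algorithm outputs $E$-clearing prices with probability at least $1/2$ on each of them, then
\[
E+1\ge\frac1\eps\ln\frac{1}{2\binom m\Delta^{-1}+2n\delta}.
\]
The same bound, with $\Delta=1$, holds for $(\eps,\delta)$-jointly DP algorithms that output an $E$-stable matching with probability at least $1/2$.
\end{theorem}

For $\delta=0$ the right side is at least $(\Delta\ln(m/\Delta)-\ln2)/\eps$.

\begin{proof}
Each good has $s$ \emph{regular} agents, who demand only that good, and only at level zero. There are also $h=E+1$ \emph{special} agents. In the market $D_S$, where $S\subseteq[m]$ and $|S|\le\Delta$, a special agent demands each good of $S$ at which its level is at most one. These demands satisfy Definition~\ref{def:market}. Let $\rho_j$ be the number of regular agents who receive good $j$. It is a function of the prices alone.

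Suppose $t$ is $E$-clearing for $D_S$. If $j\notin S$, then $\rho_j\ge s-E$, either by clearing or because $t_j=0$. If $j\in S$ and $\rho_j>0$, then some agent faces level zero at $j$, so all special agents receive $j$ and $\rho_j\le s-h$. This inequality also holds when $\rho_j=0$. Hence $S=\{j:\rho_j<s-E\}$.

Let $\mathcal O_S$ be the event that this equality holds. These events are disjoint, so some $S$ of size $\Delta$ has $\Pr_{D_\emptyset}(\mathcal O_S)\le\binom m\Delta^{-1}$. The markets $D_S$ and $D_\emptyset$ differ in $h$ agents, so
\[
\frac12\le\Pr_{D_S}(\mathcal O_S)\le e^{h\eps}\left(\binom m\Delta^{-1}+h\delta\right).
\]
Rearranging, with $h\le n$, proves the first claim.

For stable matching, take $\Delta=1$, and give regular students score zero and special students score one. In an $E$-stable matching we again have $\rho_j\ge s-E$ for $j\notin S$. Feasibility and the absence of justified envy give $\rho_j\le s-h$ for $j\in S$. The event $\mathcal O_S$ depends only on the assignments of the regular students, whose data never changes, so joint privacy gives the same inequality.
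\end{proof}

\begin{proposition}\label{prop:lower-welfare}
Let $\eps\le1$. Suppose that, on all instances with one good of supply $s$, an $\eps$-jointly DP algorithm outputs a feasible allocation of welfare at least $\OPT-\Gamma$ with probability at least $0.9$. Then $\Gamma\ge\min\{s,1/\eps\}/4$.
\end{proposition}
\begin{proof}
Assume $\Gamma<s/4$, so that $h=\lfloor4\Gamma\rfloor+1\le s$. Take $s$ regular agents of value $1/2$ and $h$ special agents. Let $\rho$ be the number of regular agents served.

If the special agents have value zero, success requires $\rho\ge s-2\Gamma$. If they have value one, then $\OPT=(s+h)/2$ and a feasible allocation has welfare at most $s-\rho/2$. Success then requires $\rho\le s-h+2\Gamma<s-2\Gamma$. Joint privacy gives $0.9\le0.1\,e^{h\eps}$. So $4\Gamma+1\ge h>2/\eps$, and $\Gamma\ge1/(4\eps)$.
\end{proof}

These instances have $\OPT\le n\le2s$. For $\alpha<1/8$, a welfare loss of at most $\alpha n$ therefore requires $s\ge1/(8\alpha\eps)$.

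\section{Conclusion}

We introduced \ouralgo{}, which finds private prices for any substitutes market from polylogarithmically many noisy measurements of rerouted demand. It determines, up to polylogarithmic factors, the supply needed for jointly private stable matching and maximum-weight matching.

Two questions remain. Our upper bound has five logarithmic factors where the lower bound has one, and we do not know the right power. Also, the linear dependence on $\Delta$ is necessary for purely private prices, but approximate privacy might allow $\sqrt\Delta$. One route would be a rerouting rule with small $\ell_2$ sensitivity, as~\cite{CCEZ25} obtain for a single step, that still ends at balanced prices.

\end{document}
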